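\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\XX}{{\mathbb X}}
\newcommand{\YY}{{\mathbb Y}}
\newcommand{\Yf}{{\mathbb Y}_{\rm fin}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\red}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Actions of arbitrary monoids and Ramsey theory]{Actions of arbitrary monoids on compact semigroups and Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solecki proved that if a finite almost R-trivial monoid acts by continuous endomorphisms on a compact right topological semigroup, then its chains of principal right ideals can be mapped to idempotents equivariantly and in an order reversing way, with the maximal ones going to the smallest compact ideal. First, we determine all monoids, of any cardinality, for which this conclusion holds. They are the monoids that have no infinite chain of principal right ideals and satisfy a coloring condition on finite injective sequences. The coloring condition alone is equivalent to the corresponding Ramsey theorem for finite chains. Second, we ask which further relations can be imposed on the idempotents. We obtain Ramsey theorems that do not come from partial orders, and we show that the question is undecidable, already for finite R-trivial monoids.
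\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines the exact range of Solecki's theorem on monoid actions \cite[Theorem~2.4]{So}. For a monoid $M$, let $\XX(M)=\{aM\colon a\in M\}$ be ordered by inclusion, and let $\YY(M)$ be the set of non-empty chains in $\XX(M)$, ordered by end-extension. Suppose that $M$ acts by continuous endomorphisms on a compact right topological semigroup $U$. We call a function from $\YY(M)$ to the idempotents of $U$ a {\bf Solecki map} if it is equivariant, reverses order, and sends maximal elements into the smallest compact two-sided ideal of $U$.

The theorem from \cite{So} provides a Solecki map when $M$ is finite and {\bf almost R-trivial}. The latter means that if $bM=b'M$ for some $b'\neq b$, then $ab=b$ for all $a\in M$. Agostini and Colla \cite[Theorems~1.4 and 1.5]{AC} extended the theorem to finite aperiodic monoids in which the principal right ideals with more than one generator form a chain. They also showed that, for finite monoids, the resulting Ramsey statement requires aperiodicity but does not require their chain condition.

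In Section~\ref{S:act}, we remove all assumptions on $M$. We describe (1) the relevant condition, (2) the theorem, and (3) its scope.

(1) Let $\LL(M)$ be the set of non-empty finite injective sequences in $M$. For $a\in M$ and $s=(s_1,\dots,s_n)\in\LL(M)$, obtain $a\cdot s$ from $(as_1,\dots,as_n)$ by keeping only the first occurrence of each entry. We call $M$ {\bf balanced} if, for each finite coloring of $\LL(M)$ and each finite set of pairs $(a,b)$ with $aM=bM$, there is $s\in\LL(M)$ containing $1$ such that $a\cdot s$ and $b\cdot s$ have the same color for each of these pairs.

(2) The following statement is part of Theorem~\ref{T:main}, our main result.

\smallskip
\noindent{\em Let $M$ be any monoid. Every action of $M$ by continuous endomorphisms on a compact right topological semigroup admits a Solecki map if and only if $M$ is balanced and $\XX(M)$ has no infinite chain.}
\smallskip

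\noindent If only finite chains are allowed in $\YY(M)$, then being balanced is necessary and sufficient.

(3) All almost R-trivial monoids are balanced. For them, therefore, finiteness can be weakened to the absence of infinite chains and no further. We also obtain minimal idempotents for these monoids, which is done in \cite{So} only when $|\XX(M)|\leq 2$. For finite $M$, the colorings in (1) can be replaced by the equations $a\cdot s=b\cdot s$. For infinite $M$ they cannot. We associate with a graph $G$ a monoid of idempotents for which the conclusion of Solecki's theorem holds precisely when $G$ has infinite chromatic number.

In Section~\ref{S:ram}, we extend the Ramsey theorem \cite[Corollary~4.3]{So}, for finite chains, to all balanced monoids, and we show that it holds for no others. For infinite monoids one has to restrict to a finite set the elements applied to each term of the sequence. Local statements of this kind are studied in Colla's thesis \cite{Co}. We also determine the countable monoids for which the restriction can be dropped. We do not treat the Ramsey statement for infinite chains.

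In Section~\ref{S:rel}, we turn from the hypothesis of Solecki's theorem to its conclusion. One would like to know all the relations that can be imposed on the values of a Solecki map. Theorem~\ref{T:und} shows that they have no effective description.

\smallskip
\noindent{\em No algorithm decides, given a finite R-trivial monoid $M$ and $x_i,y_i,z_i\in\YY(M)$, $i=1,2$, whether every action of $M$ admits a Solecki map $g$ with $g(x_i)g(y_i)g(z_i)=g(z_i)$ for $i=1,2$.}
\smallskip

\noindent The corresponding Ramsey problem is undecidable as well. The positive instances constructed in the proof are Ramsey theorems that cannot be expressed by types coming from a partial order. For undecidability in a different part of Ramsey theory, see \cite{FJM}.

\section{Actions of arbitrary monoids}\label{S:act}

In this section, $M$ is a monoid of arbitrary cardinality. After fixing notation and discussing balanced monoids, we prove Theorem~\ref{T:main}.

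\subsection{Chains and compact semigroups}

For $x,y\in\YY(M)$, we write $x\leq y$ if $x$ is an initial segment of $y$. The monoid acts on $\YY(M)$ by $ax=\{abM\colon bM\in x\}$. The finite chains form an invariant subset $\Yf(M)$. In both orders, the maximal elements are the chains having $M$ as a member. We will use the following immediate property:
\begin{enumerate}
\item[(S)] if $x_1<\dots<x_k=x$ are all the non-empty initial segments of $x\in\Yf(M)$, then $ax_1\leq\dots\leq ax_k$ lists, possibly with repetitions, all the non-empty initial segments of $ax$.
\end{enumerate}

A {\bf compact semigroup} will mean a non-empty semigroup $U$ with a compact Hausdorff topology in which all maps $x\mapsto xu$ are continuous. Its set of idempotents $E(U)$ is ordered by letting $u\leq v$ if $uv=vu=u$. We use the following standard facts \cite[Chapters~1 and 2]{HS}.
\begin{enumerate}
\item[---] There is a smallest two-sided ideal $K(U)$. It is a union of groups, and $r\in rtU$ for all $r\in K(U)$ and $t\in U$.
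\item[---] The idempotents in $K(U)$ are exactly the minimal ones, and every idempotent lies above a minimal one.
\end{enumerate}
Let $I(U)$ be the smallest closed two-sided ideal. An {\bf action} of $M$ on $U$ will always be an action by continuous endomorphisms.

For $Y=\YY(M)$ or $Y=\Yf(M)$, a {\bf Solecki map on $Y$} is a function $g\colon Y\to E(U)$ such that $g(ax)=a(g(x))$, $x\leq y$ implies $g(y)\leq g(x)$, and $g(y)\in I(U)$ for all maximal $y$.

\subsection{Balanced monoids}\label{Su:bal}

The set $\LL(M)$ is a semigroup under concatenation followed by deletion of all but the first occurrence of each entry. The maps $s\mapsto a\cdot s$ give an action of $M$ on it by endomorphisms. The sequences containing $1$ form a two-sided ideal $\LL_1(M)$.

Being balanced says exactly that the sets
\[
\{s\in\LL_1(M)\colon a\cdot s\in A\Leftrightarrow b\cdot s\in A\},\qquad A\subseteq\LL(M),\ aM=bM,
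\]
have the finite intersection property. Thus $M$ is balanced if and only if there is an ultrafilter $p$ on $\LL(M)$ such that
\begin{equation}\label{E:bal}
\LL_1(M)\in p\quad\hbox{and}\quad a\cdot p=b\cdot p\ \hbox{ whenever }aM=bM.
\end{equation}

{\bf Examples. 1.} Every almost R-trivial monoid is balanced. Given finitely many pairs $(a,b)$ with $a\neq b$ and $aM=bM$, list their entries without repetition as $b_1,\dots,b_n$. None of them is $1$, and for $s=(b_1,\dots,b_n,1)$ we have $b_j\cdot s=(b_1,\dots,b_n)$ for each $j$.

{\bf 2.} Let $G$ be a graph with vertex set $V$ and at least one edge. Orient each edge as $e=(e_0,e_1)$. Add to $V$ six points $\alpha_k,\beta_k,\gamma_k$, $k=0,1$. For edges $e$, vertices $v$, and $i=0,1$, consider the following maps of the resulting set, all of which fix $V\cup\{\gamma_0,\gamma_1\}$ pointwise:
\[
\begin{array}{ll}
a_{e,i}\colon\ \alpha_k\mapsto\alpha_i,\ \beta_k\mapsto e_k;\qquad & b_i\colon\ \alpha_k\mapsto\gamma_k,\ \beta_k\mapsto\beta_i;\\
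c_{e,i}\colon\ \alpha_k\mapsto\gamma_i,\ \beta_k\mapsto e_k; & v\colon\ \alpha_k\mapsto\gamma_k,\ \beta_k\mapsto v.
\end{array}
\]
Compose them from left to right. Then $c_{e,i}$ and $v$ are left zeros, and the other products are
\[
\begin{array}{c|cccc}
 & a_{f,j} & c_{f,j} & b_j & v\\ \hline
a_{e,i} & a_{e,j} & c_{e,j} & c_{e,i} & c_{e,i}\\
b_i & f_i & f_i & b_j & v
\end{array}
\]
Together with the identity, these maps form a monoid $M(G)$ of idempotents. Chains in $\XX(M(G))$ have at most three elements. The only pairs of distinct elements generating the same right ideal are $\{b_0,b_1\}$ and the pairs $\{a_{e,0},a_{e,1}\}$.

\begin{proposition}\label{P:graph}
$M(G)$ is balanced if and only if $G$ has infinite chromatic number.
\end{proposition}

\begin{proof}
For an edge $f$, let $s_f=(a_{f,0},a_{f,1},c_{f,0},c_{f,1},b_0,b_1,1)$. Then
\[
a_{e,i}\cdot s_f=(a_{e,0},a_{e,1},c_{e,0},c_{e,1})\quad\hbox{and}\quad b_i\cdot s_f=(f_i,b_0,b_1).
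\]
If the chromatic number is infinite, then for each finite coloring of $\LL(M(G))$ there is an edge $f$ for which $(f_0,b_0,b_1)$ and $(f_1,b_0,b_1)$ have the same color. The sequence $s_f$ is as required.

Conversely, extend a proper finite coloring of $G$ to $M(G)$ so that $a_{e,i}$ and $c_{e,i}$ get color $i$. Color each sequence by the color of its first entry. Fix an edge $e$, and let $x$ be the first entry of $s$. If $x$ is $a_{f,j}$ or $c_{f,j}$, then $b_0\cdot s$ and $b_1\cdot s$ have different colors. Otherwise, $a_{e,0}\cdot s$ and $a_{e,1}\cdot s$ do.
\end{proof}

The last argument also shows that, whatever $G$ is, no $s$ satisfies both $b_0\cdot s=b_1\cdot s$ and $a_{e,0}\cdot s=a_{e,1}\cdot s$. So equality of colors cannot be replaced by equality of sequences in the definition of a balanced monoid.

The next proposition records algebraic consequences of the conditions in the main theorem. The argument for (ii) is the classical one with bi-ideal sequences; see \cite{LV}.

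\begin{proposition}\label{P:lf}
Let $M$ be balanced.
\begin{enumerate}
\item[(i)] If $caM=aM$, then $ca=a$. In particular, all subgroups of $M$ are trivial.
\item[(ii)] If $\XX(M)$ has no infinite descending chain, then every finitely generated submonoid of $M$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The graph of a function, with loops removed, is $3$-colorable. So we can color $\LL(M)$ with three colors so that $t$ and $c\cdot t$ have the same color only if they are equal. The definition of being balanced, applied to the pair $(ca,a)$, gives $s\in\LL_1(M)$ with $c\cdot(a\cdot s)=a\cdot s$. Then $c$ fixes each entry of $a\cdot s$, and $a$ is one of them.

(ii) Suppose that a finite set $X$ generates an infinite submonoid. Call a word over $X$ geodesic if no shorter word has the same product. There are infinitely many geodesic words, and their factors are geodesic. So the infinite words all of whose finite factors are geodesic form a non-empty compact shift invariant set. A recurrent point of this set has non-empty prefixes $f_0,f_1,\dots$ with $f_{n+1}=f_ng_nf_n$ for some words $g_n$. For some $n$, the products of $f_n$ and $f_{n+1}$ generate the same right ideal of $M$. By (i), these products are equal. Thus $f_{n+1}$ is not geodesic, a contradiction.
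\end{proof}

\subsection{The theorem on monoid actions}

\begin{theorem}\label{T:main}
Let $M$ be a monoid.
\begin{enumerate}
\item[(i)] Every action of $M$ on a compact semigroup admits a Solecki map on $\Yf(M)$ if and only if $M$ is balanced.
\item[(ii)] Every action of $M$ on a compact semigroup admits a Solecki map on $\YY(M)$ if and only if $M$ is balanced and $\XX(M)$ has no infinite chain.
\end{enumerate}
\end{theorem}

We need three lemmas. The first transfers equations from $\LL(M)$ to an arbitrary action. It uses a sequence of ultrafilters compatible with substitutions. Such sequences were studied, in a stronger idempotent form, by Carlson, Hindman and Strauss \cite{CHS}.

\begin{lemma}\label{L:GR}
For each action of $M$ on a compact semigroup $U$, there is an equivariant function $\Phi\colon\LL(M)\to U$ with $\Phi(\LL_1(M))\subseteq I(U)$.
\end{lemma}

\begin{proof}
Write $[n]=\{1,\dots,n\}$. A surjection $w\colon[N]\to[n]$ is rigid if $\min w^{-1}(i)$ increases with $i$. Compositions of rigid surjections are rigid. Let $R_n$ be the set of all rigid surjections onto $[n]$, with $N$ arbitrary.

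The Graham--Rothschild theorem \cite{GR} states that for $m\leq n$ and $r$ there is $N$ with the following property. For each $r$-coloring of the rigid surjections $[N]\to[m]$, there is a rigid $w\colon[N]\to[n]$ such that all $\sigma\circ w$, with $\sigma\colon[n]\to[m]$ rigid, have the same color. Applying it once for each $m\leq k$ and composing the resulting surjections, we get:
\begin{enumerate}
\item[($*$)] given finite colorings of $R_1,\dots,R_k$, there is $w\in R_k$ such that, for each $m\leq k$, the color of $\sigma\circ w$ is the same for all rigid $\sigma\colon[k]\to[m]$.
\end{enumerate}

We claim that there are ultrafilters $p_n$ on $R_n$ such that, for each rigid $\sigma\colon[n]\to[m]$, the map $w\mapsto\sigma\circ w$ sends $p_n$ to $p_m$. This is the conjunction of the closed conditions
\[
A\in p_m\Longleftrightarrow\{w\colon\sigma\circ w\in A\}\in p_n,\qquad A\subseteq R_m,
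\]
on a point of $\prod_n\beta R_n$. Consider finitely many of them, with all indices at most $k$. Take $w$ from ($*$) for the colorings generated by the sets $A$ involved. For $n\leq k$, choose a rigid $\tau_n\colon[k]\to[n]$, and let $p_n$ be principal at $\tau_n\circ w$. The given conditions hold, since $\sigma\circ\tau_n$ and $\tau_m$ are both rigid surjections $[k]\to[m]$. The claim follows by compactness.

Fix $v\in I(U)$. For $s=(s_1,\dots,s_n)\in\LL(M)$, let
\[
\Phi(s)=\lim_{w\to p_n}s_{w(1)}(v)\cdots s_{w(N)}(v),
\]
where $[N]$ is the domain of $w$. If $s$ contains $1$, then each of the products lies in $I(U)$, and so does their limit.

Let $a\in M$ and $t=a\cdot s=(t_1,\dots,t_m)$. There is a rigid $\sigma\colon[n]\to[m]$ with $as_i=t_{\sigma(i)}$ for all $i$. Since $a$ is a continuous endomorphism and $\sigma$ sends $p_n$ to $p_m$, we get
\[
a(\Phi(s))=\lim_{w\to p_n}t_{\sigma(w(1))}(v)\cdots t_{\sigma(w(N))}(v)=\Phi(t).\qedhere
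\]
\end{proof}

The second lemma adapts the argument of \cite[Lemma~2.5]{So}. Here the order may be infinite, and the ideal need not be closed.

\begin{lemma}\label{L:forest}
Let $M$ act on a compact semigroup $U$. Let $J$ be a two-sided ideal of $U$, and let $u\in J$ satisfy $a(u)=b(u)$ whenever $aM=bM$. Then there is an equivariant order reversing $g\colon\Yf(M)\to E(U)$ mapping maximal elements into $J$. If $u$ is an idempotent, we can arrange that $g(\{aM\})=a(u)$ for all $a\in M$.
\end{lemma}

\begin{proof}
The equivariant functions form a closed subsemigroup $H$ of $U^{\Yf(M)}$. Call $h\in H$ good if it maps maximal elements into $J$. If a closed subsemigroup $H'$ of $H$ has a good element, then its good elements form a two-sided ideal of $H'$. This ideal contains $K(H')$, so $H'$ has a good idempotent.

The function sending $x$ to $a(u)$, where $aM=\max x$, is a good element of $H$. Let $h_1\in H$ be a good idempotent, equal to this function if $u$ is an idempotent. We construct good idempotents $h_n\in H$ such that
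\begin{equation}\label{E:hn}
h_n(x)h_n(z)=h_n(x)\quad\hbox{whenever }z\leq x\hbox{ and }|x|\leq n,
\end{equation}
and $h_{n+1}(x)=h_n(x)$ for $|x|\leq n$. For $n=1$, \eqref{E:hn} is idempotence.

Given $h_n$, let $H'$ consist of those $h\in H$ for which
\[
h(x)=h_n(x)\ \hbox{ if }|x|\leq n,\qquad h(x)h_n(z)=h(x)\ \hbox{ if }z<x\hbox{ and }|x|\leq n+1.
\]
This set is closed, and it is closed under multiplication. With $x_1<\dots<x_k=x$ as in (S), put
\[
h'(x)=h_n(x_k)\cdots h_n(x_1).
\]
By (S) and idempotence of $h_n$, the function $h'$ is equivariant, and it is clearly good. By \eqref{E:hn}, $h'(x)=h_n(x)$ if $k\leq n$, and $h'(x)=h_n(x)h_n(x_n)$ if $k=n+1$. Using \eqref{E:hn} again, we see that $h'\in H'$. Any good idempotent of $H'$ can now serve as $h_{n+1}$.

Let $h(x)=h_{|x|}(x)$. Since $|ax|\leq|x|$, this is a good idempotent of $H$, and $h(x)h(z)=h(x)$ for all $z\leq x$. Define
\[
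g(x)=h(x_1)\cdots h(x_k).
\]
As before, $g$ is equivariant and good, and it agrees with $h_1$ on singletons. For $j\leq k$ we have $h(x_j)g(x_j)=h(x_j)$ and $h(x_k)g(x_j)=h(x_k)$. The first equality shows that $g(x_j)$ is an idempotent, whence $g(x_j)g(x)=g(x)$. The second gives $g(x)g(x_j)=g(x)$.
\end{proof}

The third lemma shows that an infinite chain is always an obstruction.

\begin{lemma}\label{L:chain}
If $\XX(M)$ has an infinite chain, then some action of $M$ on a compact semigroup admits no Solecki map on $\YY(M)$.
\end{lemma}

\begin{proof}
We start with a general construction. Let $V$ be a compact semigroup, and let $\phi\colon M\to V$ be any function. The monoid $M$ acts on $V^M$ by $(a\psi)(m)=\psi(ma)$. Let $U$ be the smallest closed subsemigroup of $V^M$ containing the orbit $M\phi$. It is invariant, since the preimage of $U$ under any $a\in M$ is a closed subsemigroup containing $M\phi$. Let $\pi\colon U\to V$ be evaluation at $1$, and let $V_a$ be the smallest closed subsemigroup of $V$ containing $\phi(aM)$.

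The map $\psi\mapsto\pi(a\psi)$ is a continuous homomorphism sending $m\phi$ to $\phi(am)$. Hence it maps $U$ onto $V_a$. The preimage of $I(V_a)$ is a closed two-sided ideal of $U$, so $\pi(a(I(U)))\subseteq I(V_a)$.

Suppose that $g\colon\YY(M)\to E(U)$ is a Solecki map. Let $x=\{d_0M\supsetneq d_1M\supsetneq\cdots\}$ be a finite chain or an infinite descending sequence. Write $d_{n+1}=d_nm_n$. Then $x=d_0y$ for the maximal element $y=\{M,m_0M,m_0m_1M,\dots\}$. Therefore,
\begin{equation}\label{E:pi}
\pi(g(x))\in I(V_{d_0}).
\end{equation}
An infinite chain contains a strictly monotone sequence. In each of the two cases, we choose $V$ and $\phi$ so as to reach a contradiction.

{\em Case 1: $a_0M\subsetneq a_1M\subsetneq\cdots$.} Let $V$ consist of the maps $e_n,c_n\colon\NN\to\NN$, $n\in\NN$, where $e_n(k)=\max(n,k)$ and $c_n(k)=n$. Under composition,
\[
e_ne_m=e_{\max(n,m)},\qquad e_nc_m=c_{\max(n,m)},\qquad c_nv=c_n\ \hbox{ for }v\in V.
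\]
Make $V$ the one-point compactification of the discrete set $V\setminus\{c_0\}$. Each right translation is finite-to-one and fixes $c_0$, so it is continuous.

Let $\phi(m)=e_n$ for the least $n$ with $m\in a_nM$, and let $\phi(m)=e_0$ if there is no such $n$. Then $V_{a_n}=\{e_0,\dots,e_n\}$ and $I(V_{a_n})=\{e_n\}$. Each $x_n=\{a_0M,\dots,a_nM\}$ is an initial segment of $x=\{a_nM\colon n\in\NN\}\cup\{M\}$. By \eqref{E:pi}, $\pi(g(x_n))=e_n$. So $v=\pi(g(x))$ satisfies $e_nv=v$ for all $n$. This gives $v(0)\geq n$ for all $n$, which is impossible.

{\em Case 2: $a_0M\supsetneq a_1M\supsetneq\cdots$.} Give each countable set $Z_n=\{(n,j)\colon j\geq n\}$ a compact Hausdorff topology. Let $V$ be the one-point compactification of the disjoint sum of the $Z_n$. Make the added point $\infty$ an identity element, and put
\[
(n,j)(m,l)=(\min(n,m),l).
\]
This operation is associative. The right translation by $(m,l)$ is constant on each $Z_n$ and on $\{\infty\}\cup\bigcup_{n\geq m}Z_n$, so it is continuous.

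Let $\phi(m)=(n,n)$ for $m\in a_nM\setminus a_{n+1}M$, and let $\phi(m)=\infty$ for all other $m$. Then $V_{a_n}\subseteq\{\infty\}\cup\bigcup_{k\geq n}Z_k$, and $V_{a_n}\cap Z_n$ is a non-empty closed two-sided ideal of $V_{a_n}$. Let $x_n=\{a_kM\colon k\geq n\}$. By \eqref{E:pi}, $\pi(g(x_n))=(n,j_n)$ for some $j_n\geq n$. Since $x_n\leq x_0$, we have $(0,j_0)(n,j_n)=(0,j_0)$. Hence $j_0=j_n\geq n$ for all $n$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(i) Let $M$ be balanced and act on $U$. Take $p$ as in \eqref{E:bal} and $\Phi$ as in Lemma~\ref{L:GR}, and let $u=\lim_{s\to p}\Phi(s)$. Then $u\in I(U)$, and $a(u)=\lim_{s\to a\cdot p}\Phi(s)$ depends only on $aM$. Lemma~\ref{L:forest}, with $J=I(U)$, gives a Solecki map.

For the converse, let $U=\beta\LL(M)$. The action on $\LL(M)$ extends to an action on this compact semigroup, and the ultrafilters containing $\LL_1(M)$ form a closed two-sided ideal; see \cite[Chapter~4]{HS}. If $g$ is a Solecki map, then $p=g(\{M\})$ lies in this ideal, and $a\cdot p=g(\{aM\})$. So \eqref{E:bal} holds.

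(ii) If $\XX(M)$ has an infinite chain, apply Lemma~\ref{L:chain}. Otherwise $\YY(M)=\Yf(M)$, and (i) applies.
\end{proof}

\subsection{Almost R-trivial monoids}

\begin{corollary}\label{C:art}
Let $M$ be almost R-trivial. Every action of $M$ on a compact semigroup admits a Solecki map on $\YY(M)$ if and only if $\XX(M)$ has no infinite chain. In that case, the map can be chosen to send all maximal elements to minimal idempotents.
\end{corollary}

\begin{proof}
The equivalence follows from Theorem~\ref{T:main} and Example~1. For the last assertion, let $B=\{b\colon ab=b\hbox{ for all }a\in M\}$. By Lemma~\ref{L:forest} with $J=K(U)$, it is enough to find $u\in K(U)$ with $b(u)$ independent of $b\in B$.

We may assume that $B\neq\emptyset$, and we argue as in \cite[Lemma~2.6]{So}. The compact semigroup $T=b(U)$ is the same for all $b\in B$, and $M$ fixes it pointwise. Let $u_0$ be a minimal idempotent of $T$, and let $u\leq u_0$ be a minimal idempotent of $U$. For $b\in B$, we have $b(u)\in E(T)$ and $b(u)\leq b(u_0)=u_0$. So $b(u)=u_0$.
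\end{proof}

By Proposition~\ref{P:lf}(i), a balanced monoid with $|\XX(M)|\leq2$ satisfies $ab=b$ for all $b\neq1$, so it is almost R-trivial. Thus the additional clause of \cite[Theorem~2.4]{So} about minimal idempotents also holds throughout the range given by Theorem~\ref{T:main}(ii).

\section{Ramsey theorems from balanced monoids}\label{S:ram}

In this section, we show that being balanced is also the exact condition for the Ramsey theorem.

\subsection{Located words and types}

A {\bf located word} is a function $w$ from a finite non-empty subset of $\NN$ to $M$. It is {\bf variable} if it takes the value $1$. We write $w\prec w'$ if $\max{\rm dom}\,w<\min{\rm dom}\,w'$, and then $ww'$ is the union of the two functions. The word $a(w)$ is given by $n\mapsto aw(n)$. A {\bf variable sequence} is an infinite sequence $w_0\prec w_1\prec\cdots$ of variable words.

Let $S$ be the set of located words. Let $\gamma S$ be the space of ultrafilters on $S$ that contain $\{w'\colon w\prec w'\}$ for each $w$. For $C\subseteq S$, put $w^{-1}C=\{w'\colon w\prec w',\ ww'\in C\}$. With the product
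\[
C\in pq\Longleftrightarrow\{w\colon w^{-1}C\in q\}\in p,
\]
$\gamma S$ is a compact semigroup on which $M$ acts. The ultrafilters containing the set of variable words form a closed two-sided ideal, which therefore includes $I(\gamma S)$. See \cite{BBH} and \cite[Section~4.1]{So}.

As in \cite{So}, let $\langle\Yf(M)\rangle$ be the semigroup with operation $\vee$, generated by $\Yf(M)$ subject to $x\vee y=y\vee x=y$ for $x\leq y$. Each of its elements has a unique normal form $z_0\vee\dots\vee z_m$ in which adjacent terms are incomparable. A Solecki map on $\Yf(M)$ extends to a homomorphism on this semigroup.

\subsection{The Ramsey theorem}

\begin{theorem}\label{T:ram}
The following conditions on a monoid $M$ are equivalent.
\begin{enumerate}
\item[(i)] $M$ is balanced.
\item[(ii)] Let ${\bf y}\in\Yf(M)$ be maximal, and let $F\subseteq\langle\Yf(M)\rangle$ and $M_0,M_1,\ldots\subseteq M$ be finite sets. For each finite coloring of $S$, there is a variable sequence $(w_n)$ such that, for $n_0<\dots<n_k$ and $a_j\in M_{n_j}$, the color of
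\[
a_0(w_{n_0})\cdots a_k(w_{n_k})
\]
is determined by $a_0{\bf y}\vee\dots\vee a_k{\bf y}$ whenever this element lies in $F$.
\end{enumerate}
\end{theorem}

The passage from ultrafilters to sequences is the usual Galvin--Glazer construction; compare \cite[Theorem~3.1]{So}. The color of an ultrafilter is the color whose class belongs to it.

\begin{lemma}\label{L:GG}
Let $u\in I(\gamma S)$, and let $D\subseteq\gamma S$ and $M_n\subseteq M$ be finite. For each finite coloring of $S$, there is a variable sequence $(w_n)$ with the following property. If $n_0<\dots<n_k$, $a_j\in M_{n_j}$, and $a_j(u)\cdots a_k(u)\in D$ for all $j\leq k$, then $a_0(w_{n_0})\cdots a_k(w_{n_k})$ has the color of $a_0(u)\cdots a_k(u)$.
\end{lemma}

\begin{proof}
For $d\in D$, let $C^0_d$ be the color class belonging to $d$. Suppose that sets $C^n_d\in d$ are given. Choose a variable word $w_n$, after $w_{n-1}$ if $n>0$, such that for all $a\in M_n$ and $d\in D$,
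\[
a(w_n)\in C^n_{a(u)}\ \hbox{ if }a(u)\in D,\qquad a(w_n)^{-1}C^n_{a(u)d}\in d\ \hbox{ if }a(u)d\in D.
\]
This is possible because each of these finitely many requirements holds on a set in $u$. Let $C^{n+1}_d$ be the intersection of $C^n_d$ with the sets $a(w_n)^{-1}C^n_{a(u)d}$ above. Downward induction on $j$ now gives
\[
a_j(w_{n_j})\cdots a_k(w_{n_k})\in C^{n_j}_{a_j(u)\cdots a_k(u)},
\]
and the case $j=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ram}]
Assume (i). Consider multiplying a normal form $z_0\vee\dots\vee z_m$ on the left by $z\in\Yf(M)$. If $z\leq z_0$, nothing changes. If $z$ and $z_0$ are incomparable, then $z$ is added in front. If $z_0<z$, then $z$ replaces $z_0$, and the result is in normal form because the predecessors of $z$ are linearly ordered. In each case the length does not decrease, and $z$ and all the old terms lie below terms of the new normal form.

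Elements of $\Yf(M)$ have finitely many predecessors. It follows that there is a finite set $F'\subseteq\langle\Yf(M)\rangle$ such that, for all $z_0,\dots,z_k\in\Yf(M)$,
\begin{equation}\label{E:F}
z_0\vee\dots\vee z_k\in F\ \Longrightarrow\ z_j\in F'\hbox{ and }z_j\vee\dots\vee z_k\in F'\hbox{ for all }j\leq k.
\end{equation}
By Theorem~\ref{T:main}(i), there is a Solecki map $g$ into $\gamma S$, which we extend to a homomorphism. Apply Lemma~\ref{L:GG} with $u=g({\bf y})$ and $D=g(F')$. Since $a_j(u)\cdots a_k(u)=g(a_j{\bf y}\vee\dots\vee a_k{\bf y})$, we obtain (ii).

Assume (ii). Fix a finite coloring of $\LL(M)$ and a finite set $A\subseteq M$. For $w\in S$, let $s(w)\in\LL(M)$ list the values of $w$ in order of first occurrence, and give $w$ the color of $s(w)$. Apply (ii) with ${\bf y}=\{M\}$, $M_n=A$, and $F=\{a{\bf y}\colon a\in A\}$. We have $s(w_0)\in\LL_1(M)$ and $s(a(w_0))=a\cdot s(w_0)$. So, for $a\in A$, the color of $a\cdot s(w_0)$ depends only on $aM$.
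\end{proof}

\begin{corollary}
Suppose that $M$ is balanced and each principal right ideal has finitely many generators. Then Theorem~\ref{T:ram}(ii) holds with $M_n=M$ for all $n$. For countable $M$, the converse is also true.
\end{corollary}

\begin{proof}
Since $aM=\max a{\bf y}$, the set $\{a\colon a{\bf y}\in F'\}$ is finite. By \eqref{E:F}, it suffices to take each $M_n$ equal to this set.

Conversely, Theorem~\ref{T:ram} shows that $M$ must be balanced. Suppose that $M$ is countable and $R=\{a\colon aM=bM\}$ is infinite for some $b$. The sets $\{a(w)\colon a\in R\}$, with $w$ variable, form a countable family of infinite sets. So some $2$-coloring of $S$ is non-constant on each of them. The statement fails for this coloring, with ${\bf y}=\{M\}$ and $F=\{b{\bf y}\}$.
\end{proof}

\section{Additional relations}\label{S:rel}

In this section, $M$ is finite and {\bf R-trivial}, that is, $aM=bM$ implies $a=b$. So Solecki maps exist, and the question is which further relations they can be made to satisfy.

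\subsection{The theorem on additional relations}

Given $b_i,c_i,d_i\in M$, $i=1,2$, consider two statements.
\begin{enumerate}
\item[(A)] Every action of $M$ on a compact semigroup admits a Solecki map $g$ with
\[
g(\{c_iM\})\,g(\{d_iM\})\,g(\{b_iM\})=g(\{b_iM\})\quad\hbox{for }i=1,2.
\]
\item[(B)] For each finite coloring of $S$, there is a variable sequence $(w_n)$ such that, for each $i=1,2$, the following set is monochromatic:
\[
\{b_i(w_j)\colon j\in\NN\}\cup\{c_i(w_k)d_i(w_l)b_i(w_m)\colon k<l<m\}.
\]
\end{enumerate}
Statement (A) implies (B). To see this, apply Lemma~\ref{L:GG} with $u=g(\{M\})$, $M_n=M$, and $D=\{b_i(u),\,d_i(u)b_i(u)\colon i=1,2\}$.

\begin{theorem}\label{T:und}
From a Turing machine $T$ one can compute a finite R-trivial monoid $M$ and elements $b_i,c_i,d_i\in M$, $i=1,2$, such that
\begin{enumerate}
\item[(i)] if $T$ accepts the empty input, then {\rm (A)} holds;
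\item[(ii)] if $T$ halts and rejects the empty input, then {\rm (B)} fails.
\end{enumerate}
Consequently, both {\rm (A)} and {\rm (B)} are undecidable for finite R-trivial monoids.
\end{theorem}

The last sentence follows from (i) and (ii), because no computable set separates the accepting machines from the rejecting ones.

\subsection{Queue machines}

A {\bf queue machine} consists of
\begin{enumerate}
\item[---] disjoint finite sets $Q$ of states and $A$ of symbols;
\item[---] a parity function $\epsilon\colon Q\cup A\to\{0,1\}$ and an output function $o\colon Q\to A$;
\item[---] a function $\delta\colon\Gamma\to Q\cup\{*,\dagger\}$ with $\delta(q,\alpha)\neq q$, where $*,\dagger$ are new points and $\Gamma=\{(q,\alpha)\in Q\times A\colon\epsilon(q)=\epsilon(\alpha)\}$;
\item[---] an initial pair $(q_0,\alpha_0)\in\Gamma$.
\end{enumerate}
At time $k$, the machine has a state $q_k$ and a queue, which is a word $\alpha_kt_k$ over $A$ with first letter $\alpha_k$. The initial queue is $\alpha_0\,o(q_0)$. Let $q_{k+1}=\delta(q_k,\alpha_k)$. The machine accepts if $q_{k+1}=*$ and rejects if $q_{k+1}=\dagger$. Otherwise, it appends $o(q_{k+1})$ to the queue if $o(q_{k+1})\neq o(q_k)$, and it deletes the first letter if $\epsilon(q_{k+1})\neq\epsilon(q_k)$.

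We call the machine {\bf proper} if every queue in its run has length at least two and has letters of alternating parity. This ensures that $(q_k,\alpha_k)\in\Gamma$ throughout the run.

From $T$ one can compute a proper queue machine with the same outcome. Take the standard simulation that keeps the configuration of $T$ in a queue and updates it by cycling through the queue. Add padding symbols to keep the length at least two. Tag each symbol entering the queue with the parity of the number of symbols that entered before it. Finally, store in the state the last symbol that entered, the parity of the number of deletions, and the parity of the time. The first two items define $o$ and $\epsilon$ on states, and the third ensures that $\delta(q,\alpha)\neq q$. The tags protect the computation against repeated letters; compare the treatment of duplication errors in \cite{CFP}.

\subsection{The monoid of a machine}

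Fix a proper queue machine, and let $\Delta=Q\cup A\cup\{*,\dagger\}$. Put $c_1=q_0$ and $c_2=\alpha_0$. Let $P\subseteq\Delta^4$ consist of
\begin{align*}
[q,\alpha]&=(q,\delta(q,\alpha),\alpha,o(q))&&\hbox{for }(q,\alpha)\in\Gamma,\\
[\alpha]&=(*,*,\alpha,*)&&\hbox{for }\alpha\in A\cup\{*\},\\
\tau&=(*,c_1,*,c_2).
\end{align*}
Let $N=\{b_1,b_2,d_1,d_2,h_1,h_2\}$ be a set of six new elements, and form the disjoint unions
\[
Z=\Delta\cup P\cup(P\times\{1,2\}),\qquad M=\{1\}\cup N\cup Z.
\]
The element $1$ is the identity, and $zm=z$ for $z\in Z$ and $m\in M$. For $x\in P$ and $i=1,2$, put
\[
(b_1x,\,d_1x,\,b_2x,\,d_2x)=x,\qquad h_ix=(x,i),\qquad b_i(x,i)=d_ix,\qquad b_ih_i=d_i.
\]
All other products $nm$ with $n\in N$ and $m\neq1$ are equal to $*$.

To check associativity, consider $m_1,m_2,m_3\neq1$. If $m_1\in Z$ or $m_2\in Z$, then both bracketings give $m_1m_2$. If $m_1,m_2\in N$, then both give $d_im_3$ when $(m_1,m_2)=(b_i,h_i)$ and $m_3\in P$, and both give $*$ otherwise. The monoid is R-trivial, since $zM=\{z\}$ for $z\in Z$ and
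\[
d_iM\subseteq\{d_i\}\cup Z,\qquad h_iM\subseteq\{h_i\}\cup Z,\qquad b_iM\subseteq\{b_i,d_i\}\cup Z.
\]
Inspection of the products, including $b_2(x,1)=b_1(x,2)=*$, shows that for $x\in M$,
\begin{equation}\label{E:obs}
b_1x\in Q\cup\{\dagger\}\hbox{ and }b_2x\in A\ \Longrightarrow\ (b_1x,b_2x)\in\Gamma\hbox{ and }x=[b_1x,b_2x].
\end{equation}

For a word $z$ over $M$, let $a(z)$ be obtained by multiplying each letter on the left by $a$. Let $\red{z}$ be obtained by shortening each run of equal letters to a single letter. We apply this notation to located words by forgetting the locations. Juxtaposition of words and letters inside $\red{\cdot}$ means concatenation.

Along the run, put $x_k=[q_k,\alpha_k]$, and let $z_k$ be the word $x_0\cdots x_k$. Then
\begin{equation}\label{E:run}
\red{c_1\,d_1(z_k)}=\red{b_1(z_k)}\,q_{k+1}\quad\hbox{and}\quad\red{c_2\,d_2(z_k)}=\red{b_2(z_k)}\,t_k.
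\end{equation}
Indeed, both sides of the first equality are $q_0\cdots q_{k+1}$. Both sides of the second list the symbols that have entered the queue by time $k$.

\begin{proof}[Proof of Theorem~\ref{T:und}]
Let $M$ be the monoid of a proper queue machine simulating $T$.

(i) Suppose that $q_{n+1}=*$. Let $z$ be the word $z_n$, followed by the letters $[\alpha]$ with $\alpha$ running through $t_n$, followed by $[*]$. By \eqref{E:run}, for $i=1,2$,
\begin{equation}\label{E:acc}
\red{b_i(z)}=\red{c_i\,d_i(z)},\quad\hbox{and }d_i(z)\hbox{ ends with }*.
\end{equation}

Let $M$ act on $U$, and fix an idempotent $v\in K(U)$. For a word $y=m_1\cdots m_l$, let $y[v]=m_1(v)\cdots m_l(v)$. This element depends only on $\red{y}$, and $a(y[v])=a(y)[v]$. Put
\[
r'=z[v]\,h_1(v)\,h_2(v)\,v\quad\hbox{and}\quad r=r'\,\tau(v).
\]
Both elements lie in $K(U)$. Let $u$ be the identity of a subgroup of $K(U)$ containing $r$. Then
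\[
u\in rU\cap Ur\quad\hbox{and}\quad r'\in rU\subseteq uU.
\]

Fix $i$. We have $d_ih_j=*$ for both $j$, while $b_ih_j$ is $d_i$ for $j=i$ and $*$ for $j\neq i$. So \eqref{E:acc} gives
\[
d_i(r')=d_i(z)[v]\,d_i(v)\quad\hbox{and}\quad b_i(r)\in c_i(v)\,d_i(z)[v]\,d_i(v)\,U.
\]
Since $u\in rU$ and $r'\in uU$, it follows that
\begin{equation}\label{E:ideal}
b_i(u)\in c_i(v)\,d_i(r')\,U\subseteq c_i(v)\,d_i(u)\,U.
\end{equation}
Next, $u\in Ur$ and $d_i\tau=c_i$ give $d_i(u)\in Uc_i(v)$, so $d_i(u)c_i(v)=d_i(u)$. Hence $c_i(v)d_i(u)$ is an idempotent, and \eqref{E:ideal} yields
\[
c_i(v)\,d_i(u)\,b_i(u)=b_i(u).
\]
Finally, $c_i$ is a left zero of $M$, so $c_i(r)=c_i(v)$. This idempotent lies in a group with identity $c_i(u)$, so $c_i(v)=c_i(u)$. As $M$ is R-trivial, Lemma~\ref{L:forest} gives a Solecki map with $g(\{aM\})=a(u)$ for all $a$. This proves (A).

(ii) Suppose that $q_{n+1}=\dagger$. Color $w\in S$ by the first $n+2$ letters of $\red{w}$, or by all of $\red{w}$ if it is shorter. Assume that $(w_j)$ is as in (B). Then $b_i(w_1)$ and $c_i(w_0)d_i(w_1)b_i(w_2)$ have the same color, and all letters of $c_i(w_0)$ equal $c_i$. So, for $i=1,2$,
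\begin{enumerate}
\item[($**$)] $\red{b_i(w_1)}$ and $\red{c_i\,d_i(w_1)}$ agree at each of the first $n+2$ positions at which both are defined.
\end{enumerate}

We show by induction on $k\leq n$ that $\red{w_1}$ begins with $z_k$. By ($**$), the first letter $x$ of $w_1$ satisfies $b_1x=q_0$ and $b_2x=\alpha_0$. So $x=x_0$ by \eqref{E:obs}.

Suppose that $\red{w_1}$ begins with $z_k$, where $k\leq n$. Since $w_1$ contains $1$, there is a next letter $x\neq x_k$ in $\red{w_1}$. Let $\alpha'$ be the first letter of $t_k$. By ($**$) and \eqref{E:run},
\[
b_1x\in\{q_k,q_{k+1}\}\quad\hbox{and}\quad b_2x\in\{\alpha_k,\alpha'\}.
\]
By \eqref{E:obs}, $x=[q,\alpha]$, where $q\in Q\cap\{q_k,q_{k+1}\}$ and $\alpha$ is the unique one of $\alpha_k,\alpha'$ having parity $\epsilon(q)$. If $q=q_k$, then $x=x_k$, which is excluded. So $q=q_{k+1}\in Q$. If $k<n$, then the rule for deletions gives $\alpha=\alpha_{k+1}$, so $x=x_{k+1}$ and the induction continues. For $k=n$, we get $\dagger\in Q$, a contradiction.
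\end{proof}

\subsection{Comparison with partial orders}

For an accepting machine, (B) is a true Ramsey statement that is not an instance of any statement with types coming from a partial order. To be precise, let $M$ act on a partial order $Y$ by order preserving maps, and let ${\bf y}\in Y$. Define $\langle Y\rangle$ as in Section~\ref{S:ram}, and suppose that
\[
c_i{\bf y}\vee d_i{\bf y}\vee b_i{\bf y}=b_i{\bf y}\quad\hbox{for }i=1,2.
\]
We show that Theorem~\ref{T:ram}(ii) fails with $Y$ in place of $\Yf(M)$.

The defining relations of $\langle Y\rangle$ preserve the downward closure of the set of terms of a product. So $c_i{\bf y},\,d_i{\bf y}\leq b_i{\bf y}$. Thus the words $b_i(w_0)$, $c_i(w_0)b_i(w_1)$, and $d_i(w_0)b_i(w_1)$ have the same type. Color each word by its first letter. If these three words had the same color for each $i$, then the first letter $x$ of $w_0$ would satisfy $b_ix=c_i=d_ix$ for $i=1,2$. By \eqref{E:obs}, $x=[q_0,\alpha_0]$. Hence $\delta(q_0,\alpha_0)=d_1x=q_0$, contrary to the definition of a queue machine.

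\end{document}
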